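\documentclass{amsart}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[An elementary proof of Miura's characterization of cut locus]{An elementary proof of Miura's characterization of cut locus for $C^1$ hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an open set $\Omega\subset\mathbb{R}^n$ with $C^1$ boundary, Miura described the closure of the skeleton of $\Omega$ by means of a generalized radius of curvature.
We give a short, self-contained proof of this theorem.
Each implication comes from one extremum problem for the function $|y-\eta|^2-\operatorname{dist}(y,\partial\Omega)^2$.
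No mapping degree, invariance of domain, fixed point theorem or differential equation is used.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega$ is an open subset of $\mathbb{R}^n$, $n\geq2$, and $\partial\Omega\neq\emptyset$.
For $x\in\Omega$ we write
$$d(x):=\operatorname{dist}(x,\partial\Omega),\qquad \pi(x):=\{\eta\in\partial\Omega \mid |x-\eta|=d(x)\}.$$
The points $x\in\Omega$ for which $\pi(x)$ has at least two elements form the {\it skeleton} $\Sigma$.
Its closure $\overline{\Sigma}$ relative to $\Omega$ is the {\it cut locus}.

When $\partial\Omega$ is of class $C^2$, a point with a unique nearest boundary point $\xi$ lies outside $\overline{\Sigma}$ exactly when its distance to $\xi$ is less than the inner radius of curvature at $\xi$; see e.g.\ \cite{CrMa07}.
Below $C^2$ the cut locus can be much wilder, and it may have positive measure for a convex planar domain of class $C^{1,1}$ \cite[\S3]{MaMe03}.
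Miura found that the criterion nevertheless survives for $C^1$ boundaries.
One has to define the radius of curvature $\rho$ through balls that touch the boundary locally, and then pass to its lower semicontinuous envelope $\rho_*$ (Definition \ref{defrho}).

\begin{theorem}[{Miura \cite[Theorem 1.3]{Mi16}}]\label{main}
Suppose that $\Omega$ has $C^1$ boundary, and let $x\in\Omega$.
Then $x\notin\overline{\Sigma}$ if and only if $\pi(x)$ consists of one point $\xi$ and $d(x)<\rho_*(\xi)$.
\end{theorem}

The aim of this paper is a simpler proof of Theorem \ref{main}.

In \cite{Mi16} the ``if'' part is obtained by cutting the boundary with a plane, sliding a semicircle until it touches the section, and converting touching balls first into semi-sphere functions and then into semicircles.
The ``only if'' part is the deeper one.
It requires showing that {\it every} boundary point near $\xi$ is nearest to some point lying slightly beyond $x$.
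Two proofs of this are given in \cite[\S3.2]{Mi16}.
One uses the mapping degree, and the other, suggested by a referee, uses both invariance of domain and the degree.

Related work relies on tools of similar weight.
To prolong the single segment $[\xi,x]$ beyond $x$, Federer \cite[Theorem 4.8(6)]{Fe59} applies Peano's existence theorem, and Leobacher and Steinicke \cite[\S2]{LeSt21} apply Brouwer's fixed point theorem.
That nearest points fill an open part of a hypersurface is deduced from invariance of domain in the recent papers \cite{Bi25} and \cite{Sa26}.
The closest later treatment of Theorem \ref{main} that we know is by Bia\l o\.zyt \cite[\S4]{Bi20}, who presents a generalization with a more direct argument.
His radius, however, is defined by balls that avoid the {\it whole} boundary.
It can be smaller than $\rho$, so an upper bound for it does not by itself give the ``if'' part above.
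(This comparison rests on the definitions in \cite{Bi20}; we have not examined the proofs in that section.)

Our proof is organized around the function
\begin{equation}\label{Phi}
\Phi(y,\eta):=|y-\eta|^2-d(y)^2\qquad(y\in\Omega,\ \eta\in\partial\Omega),
\end{equation}
which is nonnegative and vanishes exactly when $\eta\in\pi(y)$.
For the ``if'' part we fix $y\in\Sigma$ and maximize over $\eta$ in a boundary arc.
Adding two inequalities then bounds $\rho$ at the maximum point.
For the ``only if'' part we fix $\eta$ and minimize over $y$ in a flat disc placed just beyond $x$.
The first order condition at the minimum says that $\eta$ is the nearest point to $y$.
Thus one application of Fermat's rule both prolongs the segments and reaches every $\eta$ near $\xi$.
This is the main simplification.

Several ingredients are borrowed.
The arc and the passage to the limit in \S\ref{upper} are Miura's.
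The use of a symmetric second difference at a maximum point goes back to Schwarz's lemma on the generalized second derivative.
Up to an affine term, $\Phi(\cdot,\eta)$ is Asplund's convex function $|y|^2-d(y)^2$ \cite{As69}, although we do not need its convexity.
Finding a point with prescribed gradient by perturbing a strict minimum is a standard device in convex analysis and in the theory of viscosity solutions.
A disc beyond $x$ also appears in the fixed point argument of \cite{LeSt21}.

Section \ref{prelim} contains the definitions and one standard lemma.
The two implications of Theorem \ref{main} are proved in \S\ref{upper} and \S\ref{lower}.
Section \ref{variants}, which the proof does not depend on, discusses the hypotheses.

\section{Inner radius of curvature and nearest points}\label{prelim}

We write points of $\mathbb{R}^n$ as $y=(y',y_n)\in\mathbb{R}^{n-1}\times\mathbb{R}$ and put $e_n=(0,1)$.
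The open ball with center $z$ and radius $r$ is $B_r(z)$.
As usual, $\Omega$ has {\it $C^1$ boundary} if near each boundary point it is, after a rotation, the region on one side of a $C^1$ graph.
The inner unit normal $\nu$ is then continuous on $\partial\Omega$.

\begin{definition}[{\cite[Definition 2.1]{Mi16}}]\label{defrho}
A ball $B_r(z)$ is a {\it locally inner touching ball} at $\eta\in\partial\Omega$ if $|z-\eta|=r$ and $B_r(z)\cap U\subset\Omega$ for some neighborhood $U$ of $\eta$.
The {\it inner radius of curvature} $\rho(\eta)\in[0,\infty]$ is the supremum of the radii of these balls, and is $0$ if there are none.
Its lower semicontinuous envelope is
$$\rho_*(\xi):=\lim_{\varepsilon\downarrow0}\ \inf_{\partial\Omega\cap B_\varepsilon(\xi)}\rho.$$
\end{definition}

\begin{remark}\label{balls}
Two facts follow at once from the definition.

(a) If $\eta\in\pi(y)$, then $B_{d(y)}(y)$ lies in $\Omega$ and is a locally inner touching ball at $\eta$.
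Hence $\rho(\eta)\geq|y-\eta|$.

(b) If $B_r(z)$ is a locally inner touching ball at $\eta$, then $|p-z|\geq|\eta-z|$ for all $p\in\partial\Omega$ near $\eta$.
For a $C^1$ boundary, $z-\eta$ is therefore normal to $\partial\Omega$.
Since it points into $\Omega$, we have $z=\eta+r\nu(\eta)$.
\end{remark}

The next lemma is classical (cf.\ \cite[Theorem 4.8]{Fe59}). We include its proof for completeness.

\begin{lemma}\label{nearest}
Let $y\in\Omega$ and $\pi(y)=\{p\}$.
\begin{itemize}
\item[(i)] If $y_k\to y$ and $p_k\in\pi(y_k)$, then $p_k\to p$.
\item[(ii)] The function $d^2$ is differentiable at $y$, with gradient $2(y-p)$.
\end{itemize}
\end{lemma}

\begin{proof}
The sequence $(p_k)$ is bounded, and its limit points lie in $\pi(y)$ because $d$ is continuous.
This gives (i).
For small $v$ and $q\in\pi(y+v)$ we have
$$|y+v-q|^2-|y-q|^2\leq d(y+v)^2-d(y)^2\leq|y+v-p|^2-|y-p|^2.$$
By (i), both outer terms equal $2\langle y-p,v\rangle+o(|v|)$ as $v\to0$.
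\end{proof}

\section{Characterization of the cut locus by two extremum problems}

A point of $\Sigma$ satisfies neither of the two conditions in Theorem \ref{main}.
So we fix $x\in\Omega$ with $\pi(x)=\{\xi\}$, and we have to show that $x\in\overline{\Sigma}$ if and only if $\rho_*(\xi)\leq d(x)$.

Choose coordinates in which
$$\xi=0,\qquad x=(0,h),\qquad h=d(x)>0.$$
Then $\nu(0)=e_n$ by Remark \ref{balls}.
Hence some neighborhood of $0$ in $\partial\Omega$ is a graph
$$G=\{(u,g(u))\mid u\in V\},$$
where $V\subset\mathbb{R}^{n-1}$ is an open ball centered at $0$, $g\in C^1(V)$ and $g(0)=0$.

\subsection{Upper bound from a maximum on an arc}\label{upper}

The ``if'' part is the contrapositive of the following statement.

\begin{proposition}\label{propupper}
If $x\in\overline{\Sigma}$, then $\rho_*(0)\leq h$.
\end{proposition}

\begin{proof}
Let $y$ run through a sequence in $\Sigma$ tending to $x$, and for each $y$ choose distinct points $a,b\in\pi(y)$.
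By Lemma \ref{nearest}(i), $a,b\to0$.
So eventually $a$ and $b$ lie in $G$ and are the endpoints of the arc
$$A:=\{(u,g(u))\mid u\in[a',b']\}.$$
Let $c$ be a point of $A$ farthest from $y$.
Since $a$ and $b$ are nearest points, we can take $c\neq a,b$.
As $y\to x$ we have $c\to0$, so $y_n-c_n\to h$ and $\nu_n(c)\to1$.
In particular we may assume that both of these numbers are positive, and it suffices to prove
\begin{equation}\label{bound}
\rho(c)\leq\frac{y_n-c_n}{\nu_n(c)}.
\end{equation}

Let $B_r(z)$ be any locally inner touching ball at $c$.
For $p\in A$ near $c$ we have $|p-z|\geq|c-z|$ and $|p-y|\leq|c-y|$, that is,
\begin{equation}\label{squeeze}
\langle z-c,p-c\rangle\leq\tfrac12|p-c|^2\leq\langle y-c,p-c\rangle.
\end{equation}
Take two such points $p,q\neq c$ with $p'+q'=2c'$.
Then $(p-c)+(q-c)=se_n$ for some $s\in\mathbb{R}$, and adding \eqref{squeeze} for $p$ and $q$ gives
$$s(z_n-c_n)\leq\tfrac12|p-c|^2+\tfrac12|q-c|^2\leq s(y_n-c_n).$$
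The middle term is positive, so $s>0$ and $z_n-c_n\leq y_n-c_n$.
Since $z_n-c_n=r\nu_n(c)$ by Remark \ref{balls}(b), this proves \eqref{bound}.
\end{proof}

\subsection{Lower bound from a minimum on a disc}\label{lower}

It remains to prove the ``only if'' part.

\begin{proposition}\label{proplower}
If $x\notin\overline{\Sigma}$, then $\rho_*(0)>h$.
\end{proposition}

\begin{proof}
By the hypothesis and Lemma \ref{nearest}(i), there is $\varepsilon\in(0,h/2)$ such that each $y\in B_{2\varepsilon}(x)$ has a unique nearest boundary point $\hat\pi(y)$, and $\hat\pi(y)\in G$.
By Lemma \ref{nearest}(ii), the function $\Phi$ from \eqref{Phi} satisfies, on this ball,
\begin{equation}\label{grad}
\nabla_y\Phi(y,\eta)=2(\hat\pi(y)-\eta).
\end{equation}

We have $\Phi(x,0)=0$.
If $y'\neq0$, then $y$ is not on the normal line at $0$, so $0\notin\pi(y)$ and $\Phi(y,0)>0$.
Therefore the inequality
\begin{equation}\label{rim}
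\Phi\bigl((0,t),\eta\bigr)<\min_{|u|=\varepsilon}\Phi\bigl((u,t),\eta\bigr)
\end{equation}
holds for $t=h$ and $\eta=0$.
Both sides are continuous in $(t,\eta)$.
Hence we can fix $t\in(h,h+\varepsilon)$ such that \eqref{rim} holds for all $\eta$ in a neighborhood of $0$ in $G$.

For such an $\eta$, let $y$ minimize $\Phi(\cdot,\eta)$ on the disc $\{(u,t)\mid |u|\leq\varepsilon\}\subset B_{2\varepsilon}(x)$.
By \eqref{rim} we have $|y'|<\varepsilon$.
So the first $n-1$ components of \eqref{grad} vanish at $y$, that is, $\hat\pi(y)'=\eta'$.
Both $\hat\pi(y)$ and $\eta$ lie on the graph $G$, and thus $\hat\pi(y)=\eta$.
Remark \ref{balls}(a) now gives
$$\rho(\eta)\geq|y-\eta|\geq t-\eta_n.$$
This holds for all $\eta$ in a neighborhood of $0$ in $\partial\Omega$, so $\rho_*(0)\geq t>h$.
\end{proof}

Propositions \ref{propupper} and \ref{proplower} together prove Theorem \ref{main}.

\section{Variants and a two-sided counterexample}\label{variants}

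Proposition \ref{propupper} uses the regularity of $\partial\Omega$ only near $\xi$, as does \cite[Proposition 3.1]{Mi16}.
The proof of Proposition \ref{proplower} needs less, and the balls it produces lie entirely in $\Omega$.
To record this, put
$$\tau(\eta):=\sup\{d(y)\mid y\in\Omega,\ \eta\in\pi(y)\},\qquad\sup\emptyset:=0,$$
and let $\tau_*$ be the lower semicontinuous envelope of $\tau$.
For a $C^1$ boundary, $\tau$ is the directional reaching radius of \cite[\S4]{Bi20} in the direction $\nu$.
We always have $\tau\leq\rho$.
The two radii differ for a slab, where $\tau$ is half the width and $\rho=\infty$.

\begin{proposition}\label{general}
Assume no regularity of $\partial\Omega$.
Let $x\in\Omega\setminus\overline{\Sigma}$ and $\pi(x)=\{\xi\}$, and let $L$ be the line through $x$ and $\xi$.
Suppose that
\begin{itemize}
\item[(a)] every $y\in\Omega$ with $\xi\in\pi(y)$ lies on $L$;
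\item[(b)] the orthogonal projection along $L$ is injective on some neighborhood $G$ of $\xi$ in $\partial\Omega$.
\end{itemize}
Then $d(x)<\tau_*(\xi)\leq\rho_*(\xi)$.
\end{proposition}

\begin{proof}
Regularity enters the proof of Proposition \ref{proplower} twice.
It gives $\Phi(y,0)>0$ for $y'\neq0$, which is (a), and it turns $\hat\pi(y)'=\eta'$ into $\hat\pi(y)=\eta$, which is (b).
The equality $\hat\pi(y)=\eta$ yields $\tau(\eta)\geq t-\eta_n$, and we conclude as before.
\end{proof}

Conditions (a) and (b) hold when $\xi$ has non-spreading inner perpendicular with graph representation in the sense of \cite[Definition 3.5 and Remark 3.6]{Mi16}.
So the non-smooth result \cite[Proposition 3.8]{Mi16} is recovered as well.
We do not treat its variant for topological manifolds \cite[Proposition 3.12]{Mi16}, which Theorem \ref{main} does not require.

\begin{corollary}
Theorem \ref{main} remains true with $\tau_*$ in place of $\rho_*$.
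\end{corollary}

\begin{proof}
Combine Propositions \ref{propupper} and \ref{general} with $\tau_*\leq\rho_*$.
\end{proof}

Finally, the convention that $\Omega$ lies on one side of its boundary is necessary for Theorem \ref{main}, because $\rho$ does not distinguish the two sides of a hypersurface, as noted in \cite[\S4]{Bi20}.
Let $\Omega\subset\mathbb{R}^2$ be the complement of the parabola $\{(u,u^2/2)\mid u\in\mathbb{R}\}$.
Discs of every radius touch the parabola from below at each of its points, so $\rho_*\equiv\infty$.
On the other hand,
$$|(u,u^2/2)-(0,t)|^2=t^2+(1-t)u^2+u^4/4.$$
Thus $(0,1)$ has a unique nearest point, while $(0,t)\in\Sigma$ for all $t>1$.
Hence $(0,1)\in\overline{\Sigma}\setminus\Sigma$, although its distance to the boundary is less than $\rho_*$.

\end{document}
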